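\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\nm}[1]{\langle #1\rangle}
\newcommand{\tb}[1]{\mathsf{#1}}
\newcommand{\Solver}{\textnormal{\textsc{BDDSolver}}}
\newcommand{\Sumcheck}{\textnormal{\textsc{SumCheck}}}
\newcommand{\Layer}{\textnormal{\textsc{LayerCertify}}}
\newcommand{\Table}{\textnormal{\textsc{TableCertify}}}

\begin{document}
\title{Making the Verifier Fast: Certifying BDD Operations at Logarithmic Cost}
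\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Couillard, Czerner, Esparza and Majumdar showed that BDD computations can be certified interactively. If the computation evaluates a circuit $\varphi$ with $n$ variables in time $T$, their verifier takes time $\O(n^2|\varphi|)$. Later work has retained this bound.

We improve it in two ways. First, with a prover running in time $\O(T)$, we reduce the time of the verifier to $\O(|\varphi|+nd)$, where $d$ is the depth of $\varphi$. Second, we eliminate the number of variables from the bound: there is a verifier running in time $\O(|\varphi|\log|\varphi|\log T)$ on circuits of any depth. Up to logarithmic factors, the overhead of its prover is the width of the BDDs. So every BDD computation of polynomial length can be certified in quasi-linear time in the size of the circuit, by a prover running in polynomial time. Both protocols use a single prover and are unconditionally sound.
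\end{abstract}

\section{Introduction}

A user who delegates a reasoning task to an untrusted solver wants to check the answer at a cost close to that of reading the question. Conventional certificates do not allow this, since they may be as long as the computation itself. Interactive protocols have polynomial-time verifiers for all of $\mathsf{PSPACE}$ \cite{LFKN,Shamir}, but their classical provers enumerate all assignments, however easy the instance is.

Couillard, Czerner, Esparza and Majumdar \cite{CCEM} removed this obstacle for binary decision diagrams (BDDs) \cite{Bryant}. They study \#CP, the problem of counting the models of a circuit with partial evaluation, which contains QBF and \#SAT. Suppose that the natural BDD algorithm solves an instance $\varphi$ with $n$ variables in time $T>n|\varphi|$. Their main theorem gives a protocol over a field $\F$ in which Prover takes time $\O(nT)$, or $\O(T)$ with caching, and Verifier takes time $\O(n^2|\varphi|)$ and errs with probability at most $4n|\varphi|/|\F|$. Czerner, Esparza and Winslow \cite{iSMC} extended the protocol to symbolic model checking, again with a linear prover and with Verifier time $\O(n^2)$ per BDD operation.

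The dependence on $n$ matters. These protocols spend one round on every variable of every binary operation, even if the BDDs involved are small. Indeed, the benchmark families on which \cite{CCEM} reports a slow Verifier have many variables and small BDDs. We give two new protocols, with the following bounds (Theorem~\ref{thm:main}). Here $d<|\varphi|$ is the depth of $\varphi$, and $W\in\O(T)$ is the largest width of a BDD in the computation.

\begin{center}
\begin{tabular}{lll}
\toprule
& Prover & Verifier\\
\midrule
\cite{CCEM,iSMC} & $\O(T)$ & $\O(n^2|\varphi|)$\\
\Layer & $\O(T)$ & $\O(|\varphi|+nd)$\\
\Table & $WT\polylog T$ & $\O(|\varphi|\log|\varphi|\log T)$\\
\bottomrule
\end{tabular}
\end{center}

\Layer{} improves the bound for Verifier by a factor between $n$ and $n^2$, at no asymptotic cost to Prover. It is optimal when $nd\in\O(|\varphi|)$. It handles all operations of the same height together, and delegates the bookkeeping between different heights to Prover.

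\Table{} is our main technical contribution. It never runs a round per variable. It certifies the \emph{graphs} of the BDDs, stored as sparse tables whose indices have $\O(\log T)$ bits. Two ideas make this efficient. First, each BDD node is named by a fingerprint of its function, so that reducing a BDD becomes a product of sparse tables. Second, a traversal of a BDD is a product of $n$ sparse matrices. This product can be certified in $\O(\log n)$ stages, although Prover never computes it. As an example, take circuits of size and depth $\Theta(n)$ whose BDDs have constant width. The three bounds for Verifier are $\O(n^3)$, $\O(n^2)$ and $\O(n\log^2 n)$, and Prover has at most polylogarithmic overhead in each case.

We do not obtain a linear Prover and a linear Verifier simultaneously for all instances. Section~\ref{sec:conclusion} describes the remaining gap. Our results are asymptotic, and we have not implemented the protocols.

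\paragraph*{Additional Related Work.}
Moving a claim through a circuit layer by layer is the method of Goldwasser, Kalai and Rothblum \cite{GKR}. Zhang et al.\ \cite{Zhang} give a linear prover for explicit arithmetic circuits whose wires skip layers; \Layer{} solves the analogous problem for circuits whose wires carry BDDs. We use Thaler's protocols for matrix products and product trees \cite{Thaler}, \Sumcheck{} on sparse vectors as in \cite{CTY}, and the fingerprints of Blum, Chandra and Wegman \cite{BCW}. Dumas, Kaltofen and Thom\'e \cite{DKT} certify iterated multiplication by a sparse matrix, with a verifier that is at least linear in the dimension.

Takenaga and Yajima \cite{TY} proved that BDD operations lie in $\mathsf{NC}^2$. Together with \cite{GKR}, this already suggests a cost of $\polylog T$ per operation. That route incurs a higher power of $\log T$, which can be as large as $n$, and Prover has to compute transitive closures of product graphs. General protocols for bounded space do not give our bounds: the prover of \cite{CR} is exponential in the space, and \cite{CHKX} requires polynomial space. Protocols for Davis--Putnam resolution and, with several provers, for general resolution appear in \cite{CEKK,CKPE}.

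\section{Preliminaries}

\paragraph*{Polynomials.}
Let $\F$ be the field with $p$ elements, for a prime $p>3$. A \emph{table} is a map $X\colon\{0,1\}^m\to\F$. Its \emph{size} is its number of nonzero entries. Its \emph{extension} is the unique multilinear polynomial agreeing with it,
\[
\widetilde X(r)=\sum_{x\in\{0,1\}^m}\eq(r,x)X(x),\qquad
\eq(r,x):=\prod_{i=1}^m\big(r_ix_i+(1-r_i)(1-x_i)\big).
\]
For a given $r$, all $2^m$ values $\eq(r,x)$ can be computed in time $\O(2^m)$. We write $[E]$ for the truth value, $0$ or $1$, of a statement $E$. By the Schwartz--Zippel Lemma, a nonzero multilinear polynomial in $m$ variables vanishes at a random point with probability at most $m/p$. As in \cite{CCEM}, operations on field elements and pointers have unit cost.

\paragraph*{Claims and reductions.}
A \emph{claim} about $X$ is an equation $\widetilde X(r)=k$. A \emph{reduction with error $\varepsilon$} is an interaction in which Verifier either rejects or replaces a set of equations by another one. If the old equations are true and Prover is honest, then Verifier does not reject and the new equations are true. If an old equation is false then, for every Prover, with probability at least $1-\varepsilon$ Verifier rejects or a new equation is false. Errors add up when reductions are composed. We use two standard reductions.

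\begin{itemize}
\item \Sumcheck{} \cite{LFKN}. Let $g$ have degree at most $3$ in each of $m$ variables. The equation $\sum_{x\in\{0,1\}^m}g(x)=k$ reduces to an equation $g(r)=k'$, with error $3m/p$ and Verifier time $\O(m)$. In round $i$ the honest Prover sends the polynomial $\sum_{y\in\{0,1\}^{m-i}}g(r_1,\dots,r_{i-1},x_i,y)$, and Verifier then draws $r_i$.
\item \emph{Merging} \cite[Section 4.3]{CCEM}. Two claims about $X$ whose points differ in $j$ coordinates reduce to one claim, with error $j/p$ and Verifier time $\O(m)$. For each of these coordinates, Prover sends the two affine restrictions of $\widetilde X$. Verifier checks them against the claims and moves both points to a common random value in that coordinate. At the end the two values must agree. Prover evaluates $\widetilde X$ at $\O(j)$ points.
\end{itemize}

\section{Circuits with Partial Evaluation}

A \emph{circuit with partial evaluation} (CP) $\varphi$ is a rooted directed acyclic graph. Its leaves are constants and variables. Its internal nodes have the form $\neg\psi$, $\psi_1\wedge\psi_2$, $\psi_1\vee\psi_2$ or $\pi_{[x_i:=b]}\psi$, where the last operation fixes $x_i$ to $b\in\{0,1\}$. We write $|\varphi|$ for the number of nodes and $x_1,\dots,x_n$ for the variables that occur, so $n\le|\varphi|$. Each node $\psi$ computes a function $f_\psi\colon\{0,1\}^n\to\{0,1\}$. The \emph{height} of a node is the length of a longest path to a leaf, and the \emph{depth} $d$ is the height of the root. We assume $n,d\ge1$.

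The problem \#CP asks for the number $K$ of satisfying assignments to the free variables of $\varphi$. If there are $n_0$ free variables, then in $\F$ we have
\begin{equation}\label{eq:count}
\widetilde f_\varphi(\tfrac12,\dots,\tfrac12)=K\cdot2^{-n_0}.
\end{equation}
As in \cite{CCEM}, the protocols certify this equation. Section~\ref{sec:main} explains how to obtain the exact count when $K\ge p$.

\paragraph*{BDDs.}
We put $x_n$ at the root. The \emph{level} $\lev(f)$ of a function is the largest $i$ such that $f$ depends on $x_i$, and constants have level $0$. For $0\le i\le n$, let $\Cof_i(f)$ be the set of functions obtained from $f$ by fixing $x_{i+1},\dots,x_n$. The nodes of the BDD of $f$ are the members of $\bigcup_i\Cof_i(f)$, and $|f|$ denotes their number. The \emph{width} $W$ of the computation is the maximum of $|\Cof_i(f_\psi)|$ over all $i$ and $\psi$. We also need unreduced diagrams.

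\begin{definition}
A \emph{diagram} is a finite set of vertices with levels in $\{0,\dots,n\}$, one of which is the root. A vertex of level $0$ is labelled with a constant. A vertex $P$ of level $i\ge1$ tests $x_i$ and has successors $P_0,P_1$ of lower level. We write $F_P$ for the function computed from $P$, and set $R_P(x):=1$ if the path from the root selected by $x$ visits $P$, and $R_P(x):=0$ otherwise.
\end{definition}

If $P$ has level $i$, then $F_P$ depends only on $x_1,\dots,x_i$, and $R_P$ only on $x_{i+1},\dots,x_n$. Hence
\begin{equation}\label{eq:rec}
\widetilde F_P=\sum_{b}\eq(x_i,b)\widetilde F_{P_b}\ \ (i\ge1),\qquad
\widetilde R_P=[P\text{ is the root}]+\sum_{Q,b\,:\,Q_b=P}\eq(x_{\lev(Q)},b)\widetilde R_Q .
\end{equation}

\begin{definition}
The \emph{product} of $f$ and $g$ for a binary operator $\circledast$ is the following diagram. Its vertices are the pairs in $\bigcup_i\Cof_i(f)\times\Cof_i(g)$ and the four pairs of constants. The root is $(f,g)$. The level of a pair is the larger level of its components. The successors of a pair of level $i\ge1$ are obtained by fixing $x_i$ in both components. A pair $(b,b')$ of constants has label $b\circledast b'$.
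\end{definition}

A vertex of level $i\ge1$ lies in $\Cof_i(f)\times\Cof_i(g)$ and has a component of level $i$. So the product has at most $W(|f|+|g|)+4$ vertices, not all of which need be reachable from the root.

The algorithm \Solver{} of \cite{CCEM} computes the BDDs of all $f_\psi$ from the leaves upwards. At a binary node it visits every reachable vertex of the product, and at a unary node it traverses the BDD of the child. Its running time is $T$, and we keep the assumption $T>n|\varphi|$ of \cite{CCEM}. Every BDD node of an operand occurs in a reachable pair. So the sum of $|f_{\psi'}|$ over all edges $(\psi,\psi')$ of $\varphi$ is $\O(T)$.

\paragraph*{Structure of the rest of the paper.}
Sections~\ref{sec:layer} and~\ref{sec:table} present the two protocols, and Section~\ref{sec:main} states the main result. The proofs are in the appendices.

\section{An Interactive Protocol with a Linear Prover}\label{sec:layer}

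For an internal node $\psi$ with children $\psi_1$ and possibly $\psi_2$, let $g_\psi$ be
\[
1-\widetilde f_{\psi_1},\qquad
\widetilde f_{\psi_1}\widetilde f_{\psi_2},\qquad
\widetilde f_{\psi_1}+\widetilde f_{\psi_2}-\widetilde f_{\psi_1}\widetilde f_{\psi_2},\qquad
\widetilde f_{\psi_1}|_{x_i:=b}
\]
for the operators $\neg$, $\wedge$, $\vee$ and $\pi_{[x_i:=b]}$, respectively. It agrees with $f_\psi$ on $\{0,1\}^n$.

\subsection{\Layer: One Round per Height}

Verifier stores only $2d+1$ points of $\F^n$. These are $r_{d+1}:=(\frac12,\dots,\frac12)$ and two points $q_h,r_h$ for each height $1\le h\le d$. The point of a pending claim is always some $r_h$, possibly with one coordinate overwritten by a bit. It is stored as a reference of constant size. Initially the only claim is \eqref{eq:count}.

\paragraph*{Round for height $h=d,\dots,1$.}
\begin{enumerate}[label=(\alph*)]
\item Let $\widetilde f_{\psi_e}(s_e)=k_e$ be the pending claims about nodes of height $h$. Verifier draws a random $\alpha_e\in\F$ for each of them, and runs \Sumcheck{} on
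\[
\sum_e\alpha_ek_e=\sum_{x\in\{0,1\}^n}\sum_e\alpha_e\eq(s_e,x)\widetilde f_{\psi_e}(x).
\]
Let $q_h$ be the final point. Prover sends a value $k_\psi$ for $\widetilde f_\psi(q_h)$ for every $\psi$ of height $h$, and a value $c_e$ for $\eq(s_e,q_h)$ for every $e$. Verifier checks the final equation of \Sumcheck{} with these values. The equations $c_e=\eq(s_e,q_h)$ are \emph{postponed}.
\item Verifier draws a random $\beta_\psi\in\F$ for every $\psi$ of height $h$, and runs \Sumcheck{} on
\[
\sum_\psi\beta_\psi k_\psi=\sum_{x\in\{0,1\}^n}\eq(q_h,x)\sum_\psi\beta_\psi g_\psi(x).
\]
Let $r_h$ be the final point. For every $\psi$, Prover sends the values of the extensions of its children that occur in $g_\psi(r_h)$. Verifier computes $\eq(q_h,r_h)$, checks the final equation, and records these values as pending claims.
\end{enumerate}

\paragraph*{Last round.}
Verifier checks each claim about a leaf by looking up at most one coordinate. Checking the postponed equations directly would take time $\Theta(n|\varphi|)$, so this task is delegated as well.

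\begin{lemma}\label{lem:postponed}
The postponed equations can be checked interactively with error $\O(nd/p)$, Verifier time $\O(|\varphi|+nd)$ and Prover time $\O(n|\varphi|)$.
\end{lemma}

\subsection{A BDD-based Prover}

Both sums above are linear combinations of sums of a single form, which Prover handles in one pass over a product. The next lemma is a version of the caching strategy outlined in \cite[Section 5.3]{CCEM}.

\begin{lemma}\label{lem:prover}
Let $s\in\F^n$, and let the product of $f$ and $g$ have $\tau$ reachable vertices. Given the BDDs of $f$ and $g$, Prover computes all messages of \Sumcheck{} for $\eq(s,x)\widetilde f(x)\widetilde g(x)$ in total time $\O(n+\tau)$.
\end{lemma}

Steps (a) and (b) are kept separate for the sake of Prover. A node with many parents receives many claims, and in this way its product is traversed only a constant number of times.

\section{An Interactive Protocol with Logarithmic Cost per Operation}\label{sec:table}

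In this section $|\varphi|$ exceeds a suitable constant and $|\varphi|^4\le p\le|\varphi|^{\O(1)}$. We add a leaf for the constant $1$ if there is none, and we add unused variables so that $n+1$ is a power of two. This at most doubles $n$ and does not change $W$. The protocol has a parameter $L\in\O(|\varphi|)$, a power of two with $L\ge\log_2p$. For the honest Prover, $L\in\O(\log T)$. All tables have $\O(L)$ index bits, grouped into blocks. The index $t$ always ranges over $\{0,\dots,L-1\}$, and $i$ over $\{0,\dots,n\}$.

\subsection{Operations on Sparse Tables}

A table is \emph{public} if Verifier can evaluate its extension at any point in time $\O(L)$. Examples are constant tables, known tables with $\O(1)$ nonzero entries, known tables indexed only by $t$, and the equality $[a=a']$ of two blocks. The order $[i<j]$ is also public: in terms of bits, its extension is $\sum_k(1-i_k)j_k\prod_{k'>k}\eq(i_{k'},j_{k'})$.

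\begin{definition}
The \emph{table operations} are the following.
\begin{enumerate}[label=\textnormal{(T\arabic*)},leftmargin=*]
\item \emph{Linear operations}: taking a linear combination of two tables, and permuting, negating or fixing index bits.
\item \emph{Multiplication}: $Z(g,a,c):=\sum_bX(g,a,b)Y(g,b,c)$, where blocks may be empty.
\item \emph{Chain}: given square matrices $X_{t,i}=X(t,i,\cdot,\cdot)$ and vectors $Y_t=Y(t,\cdot)$,
\[
Z_t:=(I+X_{t,n})\cdots(I+X_{t,1})(I+X_{t,0})\,Y_t .
\]
\item \emph{Addressing}: for $a\in\{0,1\}^L$,
\[
Z(P,a):=\prod_t\big(a_tY(t,P)+(1-a_t)(X(P)-Y(t,P))\big).
\]
\end{enumerate}
\end{definition}

Multiplication includes pointwise products. With a public factor, it also allows us to mask a table, to sum over a block, and to add a new block. Addressing turns values into indices. If $X(P)=1$ and $Y(\cdot,P)$ is a bit string, then $Z(P,a)=[a=Y(\cdot,P)]$. If $X(P)$ and $Y(\cdot,P)$ vanish, then so does $Z(P,\cdot)$.

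Prover stores tables as lists of their nonzero entries. The only exception is that one factor of a multiplication need not be stored if it is public. The \emph{volume} of an operation is one plus the total size of its stored operands and its result.

\begin{proposition}\label{prop:ops}
A claim about the result of a table operation reduces to one claim about each operand. Verifier takes time $\O(\kappa L)$ and the error is $\O(\kappa L/p)$, where $\kappa=1$ for \textnormal{(T1)} and \textnormal{(T2)}, and $\kappa=\log|\varphi|$ for \textnormal{(T3)} and \textnormal{(T4)}. Prover takes time $\poly(L)$ times the volume.
\end{proposition}

The interesting case is the chain, because the partial products of sparse matrices may be dense. We multiply them along a balanced tree, and show that Prover only ever needs to apply them to vectors.

\subsection{BDDs as Tables}\label{sec:program}

Let $\chi(z):=(z^{(p-1)/2}+z^{p-1})/2$. This is $1$ if $z$ is a nonzero square and $0$ otherwise. A \emph{seed} consists of points $\sigma_t\in\F^n$ and elements $\alpha_t,\beta_t\in\F$, for all $t$. It gives every boolean function $f$ a \emph{name} $\nm f\in\{0,1\}^L$, defined by
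\[
\nm f_t:=\chi\big(\alpha_t\widetilde f(\sigma_t)+\beta_t\big).
\]
We put $\omega(t,i,b):=\eq(\sigma_{t,i},b)$ for $i\ge1$, and $\omega(t,0,b):=0$.

\begin{definition}
Tables $C(i,a)$ and $D(i,b,a,a')$ \emph{represent} $f$ if they are the indicators of the sets
\[
\{(i,\nm g):g\in\Cof_i(f)\}\quad\text{and}\quad
\{(i,b,\nm g,\nm{g|_{x_i:=b}}):g\in\Cof_i(f),\ \lev(g)=i\ge1\}.
\]
\end{definition}

We associate with each node $\psi$ a diagram $\Gamma_\psi$ whose root computes $f_\psi$. It does not depend on the seed. For a leaf we take its BDD, and for a binary node the product of the functions of its children. For $\neg\psi_1$ we take the product of $f_{\psi_1}$ and $1$ for exclusive or. For $\pi_{[x_k:=c]}\psi_1$ we take the product of $f_{\psi_1}$ and $1$ for $\wedge$, and redirect both edges of each vertex of level $k$ to its $c$-successor. Thus every internal node has two operands.

The following four steps define tables $C_\psi,D_\psi$ from the tables $C_1,D_1,C_2,D_2$ of the operands. The formulas are definitions for every seed. Lemma~\ref{lem:correct} says when they have the intended meaning.

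\paragraph*{Step 1: Building the diagram.}
We encode a vertex $P$ by a pair $(a_1,a_2)$ of names. The tables $V$, $\tb{Root}$, $\tb{Acc}$ and $G(i,b,P,P')$ are meant to indicate the vertices, the root, the vertices labelled $1$, and the $b$-edges leaving level $i$. For a leaf they have $\O(1)$ entries, and we write them down using arbitrary distinct codes for the vertices. For an internal node with operator $\circledast$, let $\tb{Const}$ indicate the four pairs $(\nm b,\nm{b'})$, and let $\tb{Acc}$ indicate those with $b\circledast b'=1$. Set
\begin{align*}
S_j(i,b,a,a')&:=[a=a']\Big(C_j(i,a)-\sum_{a''}D_j(i,0,a,a'')\Big)\qquad(j=1,2),\\
G&:=D_1\otimes D_2+D_1\otimes S_2+S_1\otimes D_2,\\
\tb{Root}(a_1,a_2)&:=C_1(n,a_1)\,C_2(n,a_2),\\
V(P)&:=\tb{Const}(P)+\sum_{i,P'}G(i,0,P,P'),
\end{align*}
where $(X\otimes Y)(i,b,(a_1,a_2),(a_1',a_2')):=X(i,b,a_1,a_1')\,Y(i,b,a_2,a_2')$. For a node $\pi_{[x_k:=c]}\psi_1$ we then replace $G(i,b,\cdot,\cdot)$ by $[i\ne k]\,G(i,b,\cdot,\cdot)+[i=k]\,G(i,c,\cdot,\cdot)$.

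\paragraph*{Step 2: Traversing it.}
Define matrices $A_{t,i}:=\sum_b\omega(t,i,b)\,G(i,b,\cdot,\cdot)$ and vectors
\[
\tb{Val}_t:=(I+A_{t,n})\cdots(I+A_{t,0})\,\tb{Acc},\qquad
\tb{Reach}_t:=(I+A_{t,0}^\top)\cdots(I+A_{t,n}^\top)\,\tb{Root}.
\]
Both are chains, since reversing the order of the levels negates the bits of $i$.

\paragraph*{Step 3: Naming its vertices.}
Let $\tb{Name}(P,a)$ be the result of addressing with $X:=V$ and $Y(t,P):=\chi\big(\alpha_t\tb{Val}_t(P)+\beta_tV(P)\big)$.

\paragraph*{Step 4: Reducing it.}
We collapse vertices with equal names, and discard what is unreachable:
\begin{align*}
H(t,i,b,a,a')&:=[a\ne a']\sum_{P,P'}\tb{Reach}_t(P)\,G(i,b,P,P')\,\tb{Name}(P,a)\,\tb{Name}(P',a'),\\
J(t,i,a)&:=\sum_{b,a'}\omega(t,i,b)\big(H(t,i,b,a',a)-H(t,i,b,a,a')\big),\\
U(t,i,a)&:=\sum_P\tb{Root}(P)\,\tb{Name}(P,a)+\sum_{j>i}J(t,j,a),\\
C_\psi&:=\Big(\sum_tU(t,\cdot)^{p-1}\Big)^{p-1},\qquad
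D_\psi:=\Big(\sum_tH(t,\cdot)^{p-1}\Big)^{p-1}.
\end{align*}
Intuitively, $H$ is a flow along the edges of the reduced BDD, $J$ is its net effect at one level, and $U$ tells where the flow is after the variables above level $i$ have been read.

Powers are taken pointwise, by repeated squaring. So the four steps consist of two chains, one addressing, and $\O(\log p)$ operations (T1) and (T2). At the root we also define the number $\tb{Out}:=\sum_P\tb{Root}(P)\tb{Val}'_0(P)$, where $\tb{Val}'$ is defined like $\tb{Val}$, with the constant $\frac12$ in place of $\omega$.

To state correctness, let $O_{\psi,i,g}(x):=1$ if fixing the variables above level $i$ as in $x$ turns $f_\psi$ into $g$, and $O_{\psi,i,g}(x):=0$ otherwise.

\begin{definition}
Let $\Psi$ be a set of nodes that contains the operands of its members. A seed is \emph{good for $\Psi$} if
\begin{enumerate}[label=\textnormal{(G\arabic*)},leftmargin=*]
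\item distinct functions among the constants and the $F_P$, for $P\in\Gamma_\psi$ and $\psi\in\Psi$, have distinct names, and
\item for all $\psi\in\Psi$, all $i$ and all $g\in\Cof_i(f_\psi)$ there is a $t$ with $\widetilde O_{\psi,i,g}(\sigma_t)\ne0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:correct}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If the seed is good for $\Psi$, then $C_\psi,D_\psi$ represent $f_\psi$ for every $\psi\in\Psi$.
\item If the seed is good for the set of all nodes, then $\tb{Out}=\widetilde f_\varphi(\frac12,\dots,\frac12)$. Moreover, the total volume of all operations and the time to compute all tables are at most $WT\poly(L)$.
\end{enumerate}
\end{lemma}

\subsection{\Table: Certifying the Tables}

One difficulty remains. Verifier does not know how large the BDDs are. A dishonest Prover may ask for names so short that collisions are certain, and then the tables are meaningless. Verifier cannot simply count their entries, since counts are taken modulo the small prime $p$. We use a statistical test instead, which a BDD already fails while its tables are still correct.

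\begin{enumerate}
\item Prover announces $K$ and an integer $\ell$. The honest value is $\lceil\log_2(p\sum_\psi|f_\psi|)\rceil$. Verifier rejects unless $p\le2^\ell\le p|\varphi|2^{n+2}$. Let $L$ be the least power of two with $L\ge30\ell$.
\item Verifier draws a uniformly random seed and sends it to Prover. This determines all tables.
\item Verifier records the claim $\tb{Out}=K\cdot2^{-n_0}$. Call a name \emph{marked} if its first $\ell$ bits are $1$. For every $\psi$, Verifier records the claim that the restriction of $C_\psi$ to marked names has extension $0$ at a fresh random point.
\item Verifier processes all table operations in reverse order, using Proposition~\ref{prop:ops}. Whenever a table has two claims, they are merged. Claims about public tables are checked at once.
\item At most one claim remains, and it is about $\omega$. Verifier checks it directly.
\end{enumerate}

\begin{proposition}[\Table{} is complete and sound]\label{prop:table}
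If \eqref{eq:count} holds, then Verifier accepts the honest Prover with probability at least $1-3/p$. Otherwise, for every Prover, Verifier accepts with probability $\O(|\varphi|^2\log|\varphi|/p)$.
\end{proposition}

\section{Efficient Certification}\label{sec:main}

\begin{theorem}[Main Result]\label{thm:main}
Let $\varphi$ be an instance of \#CP with $n$ variables and depth $d$, which \Solver{} solves in time $T>n|\varphi|$ using BDDs of width at most $W$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item In \Layer, Prover takes time $\O(T)$ and Verifier takes time $\O(|\varphi|+nd)$. A true claim \eqref{eq:count} is always accepted, and a false one with probability $\O(nd/|\F|)$.
\item Let $|\varphi|^4\le|\F|\le|\varphi|^{\O(1)}$. In \Table, the honest Prover takes time $WT\polylog T$, and with this Prover Verifier takes time $\O(|\varphi|\log|\varphi|\log T)$. A true claim is rejected with probability at most $3/|\F|$, and a false one is accepted with probability $\O(|\varphi|^2\log|\varphi|/|\F|)$.
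\end{enumerate}
\end{theorem}

In part (b), Verifier only handles numbers of $\O(\log|\varphi|)$ bits, so the unit cost model hides no dependence on $T$. The test in step 1 bounds Verifier's time by $n|\varphi|\polylog|\varphi|$ against every Prover.

\paragraph*{Exact counts.}
Equation \eqref{eq:count} determines $K$ modulo $p$. As suggested in \cite{CCEM}, Verifier can first ask for the integer $K\le2^n$, and then draw $p$ among the primes in $[Q,2Q]$, for $Q=|\varphi|^c$ and a constant $c\ge4$. A wrong count agrees with the right one modulo at most $n$ primes. This adds $\O(n\log Q/Q)$ to the error of either protocol.

\section{Conclusion}\label{sec:conclusion}

We have shown that a prover with constant overhead can convince a verifier running in time $\O(|\varphi|+nd)$, and that a prover with polynomial overhead can convince one running in time $\O(|\varphi|\log|\varphi|\log T)$.

The ideal result would be time $\O(T)$ for Prover and $\O(|\varphi|)$ for Verifier. We reach it when $nd\in\O(|\varphi|)$, and up to logarithmic factors when $W$ is polylogarithmic in $|\varphi|$. In general, two gaps remain. The factor $W$ arises because Prover also processes the unreachable vertices of each product, and we do not know how to avoid them without a round per level. The factor $\log T$ is tied to a question that does not mention BDDs. Replacing it by $(\log T)^{1-\varepsilon}$ for all instances, with any prover, would give a verifier for QBF instances of length $N$ running in time $N^{2-\varepsilon}\polylog N$. We are not aware of any such protocol.

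\appendix

\section{Proof of Lemma~\ref{lem:postponed}}

There are at most $2|\varphi|+1$ postponed equations $c_e=\eq(s_e,q_{h(e)})$, one for each edge of $\varphi$ and one for the initial claim. Define tables $S(e,i):=s_{e,i}$ and $Q(e,i):=q_{h(e),i}$. Number both indices from $0$, pad their ranges to powers of two with zero entries, and set $c_e:=1$ for the new values of $e$. Define
\[
Y_0:=1-S-Q+2SQ,\qquad Y_{j+1}(e,i):=Y_j(e,2i)\,Y_j(e,2i+1).
\]
After $\nu=\lceil\log_2n\rceil$ steps only the index $e$ is left, and the postponed equations say that $Y_\nu=c$.

Verifier draws a random $\rho$, computes $\widetilde c(\rho)$ in time $\O(|\varphi|)$, and starts from the claim $\widetilde Y_\nu(\rho)=\widetilde c(\rho)$. If $Y_\nu\ne c$, this claim is false except with probability $\O(\log|\varphi|/p)$. For $j=\nu-1,\dots,0$, \Sumcheck{} on
\[
\widetilde Y_{j+1}(z)=\sum_w\eq(z,w)\,\widetilde Y_j(w,0)\,\widetilde Y_j(w,1)
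\]
leads to two claims about $Y_j$. They differ in one coordinate and are merged. A last \Sumcheck{} on $\widetilde Y_0(z)=\sum_w\eq(z,w)(1-\widetilde S-\widetilde Q+2\widetilde S\widetilde Q)(w)$ leaves Verifier to evaluate $\widetilde S$ and $\widetilde Q$ at a point $(\rho',\iota)$. We have
\[
\widetilde S(\rho',\iota)=\sum_e\eq(\rho',e)\sum_i\eq(\iota,i)\,s_{e,i}.
\]
Verifier computes the inner sum once for each of the $2d+1$ stored points, in time $\O(nd)$. Each $s_e$ differs from a stored point in at most one coordinate, so its inner sum then takes constant time. The same applies to $\widetilde Q$.

There are $\O((\nu+1)\log(n|\varphi|))$ rounds of \Sumcheck{} and merging. This is $\O(nd)$, because $n\le|\varphi|<2^{d+1}$. The bounds on the error and on Verifier follow. Prover keeps the factors of each sum as arrays and halves them in every round by substituting the new challenge, as in \cite{Thaler}. The time is linear in the total length of the $Y_j$, which is $\O(n|\varphi|)$.\qed

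\section{Proof of Lemma~\ref{lem:prover}}

Prover sorts the reachable vertices by level, and computes $\rho(P):=\widetilde R_P(s)$ for all of them by \eqref{eq:rec}. Give the $b$-edge leaving $P$ the weight $\rho(P)\eq(s_{\lev(P)},b)$, and add an edge of weight $1$ from level $n+1$ to the root. Then the edges entering $P$ have total weight $\rho(P)$.

The message in round $i$ is $\eq(s_{<i},r_{<i})\eq(s_i,x_i)M_i(x_i)$, where
\[
M_i(x_i):=\sum_{y\in\{0,1\}^{n-i}}\eq(s_{>i},y)\,(\widetilde f\,\widetilde g)(r_{<i},x_i,y).
\]
For a vertex $P=(f',g')$ write $v_P:=\widetilde{f'}\,\widetilde{g'}$. Each $y$ selects exactly one edge from a level above $i$ to a level at most $i$. Its target is the pair obtained by fixing $y$ in $f$ and $g$. The sum of $\eq(s_{>i},y)$ over all $y$ that select a given edge is the weight of that edge. So $M_i(x_i)$ is the sum, over all such edges, of the weight times $v_{\text{target}}(r_{<i},x_i)$. Comparing the sets of edges for $i-1$ and for $i$ gives
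\[
M_i(x_i)=M_{i-1}(r_{i-1})+\sum_{\lev(P)=i}\rho(P)\Big(v_P(r_{<i},x_i)-\sum_b\eq(s_i,b)\,v_{P_b}(r_{<i})\Big),
\]
where $M_0$ is the constant $\sum_{\lev(P)=0}\rho(P)v_P$.

Once $r_i$ is known, Prover stores the value at $(r_1,\dots,r_i)$ of the extension of each BDD node of level $i$. By \eqref{eq:rec} this takes constant time per node. With these values, round $i$ takes constant time plus constant time per vertex of level $i$. Since $|f|,|g|\le\tau$, the total is $\O(n+\tau)$.\qed

\section{Proof of Proposition~\ref{prop:ops}}

Substituting field elements for some index bits of a stored table of size $m$ yields a table of size at most $m$ in the remaining bits. Prover computes it in time $m\poly(L)$, by multiplying each entry with a value of $\eq$ and adding up entries with the same remaining index. In particular, Prover evaluates extensions within this time. Below, claims about the same table are always merged.

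\paragraph*{(T1).}
For a linear combination, Prover sends the values of both operands and Verifier checks their combination. The other operations only change the point of the claim.

\paragraph*{(T2).}
Both sides of
\[
\widetilde Z(\gamma,r,s)=\sum_{g,b}\eq(\gamma,g)\,\widetilde X(g,r,b)\,\widetilde Y(g,b,s)
\]
are multilinear in $(\gamma,r,s)$ and agree on binary points, so they are equal. Verifier runs \Sumcheck{} over the $\O(L)$ bits of $(g,b)$. Prover sends the final values of $\widetilde X$ and $\widetilde Y$, Verifier checks the final equation, and these values become the new claims.

Prover first substitutes $r$ in $X$ and $s$ in $Y$, as far as these are stored. In any round, a binary suffix can contribute to the message only if it is a suffix of a nonzero entry of a stored factor. For each such suffix Prover needs both factors at four points. These values are obtained by substitution for a stored factor, and by direct evaluation for a public one. So each round takes time $\poly(L)$ times the volume. Observe that Prover uses $X$ and $Y$ only through the tables $\widetilde X(\cdot,r,\cdot)$ and $\widetilde Y(\cdot,\cdot,s)$.

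\paragraph*{(T3).}
Let $n+1=2^\nu$, and define matrices
\[
N^0_{t,k}:=X_{t,k},\qquad N^{j+1}_{t,k}:=N^j_{t,2k+1}+N^j_{t,2k}+N^j_{t,2k+1}N^j_{t,2k}.
\]
Then $I+N^j_{t,k}$ is the product, in descending order, of the $I+X_{t,i}$ with $k2^j\le i<(k+1)2^j$. Hence $Z_t=Y_t+N^\nu_{t,0}Y_t$. This expresses the chain by $\O(\nu)$ operations (T1) and (T2), and Verifier runs their reductions.

Prover does not store the $N^j$. By the observation above, it suffices to compute the table obtained from $N^j$ by substituting a point $r$ for the row index, or for the column index. These tables also yield all evaluations needed for (T1) and for merging, since the intermediate tables of the recursion are linear in $N^j$ and $N^{j+1}$.

Consider the row index. Let $e$ be the row vector with entries $\eq(r,P)$. We need $eN^j_{t,k}$ for all $t$ and $k$. Start with $z:=0$, and for the $i$ of block $k$ in descending order update
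\[
z:=z+(e+z)X_{t,i}.
\]
Each update multiplies $e+z$ from the right by $I+X_{t,i}$, so at the end $z=eN^j_{t,k}$. The vector $e$ is dense, but is never written down. For each nonzero entry of $X_{t,i}$, the update reads one entry of $e$ and of $z$, and changes one entry of $z$. Zero matrices are skipped. Over all $t$ and $k$, the result is therefore no larger than $X$, and it is computed in time $\poly(L)$ times the size of $X$. The column index is symmetric.

\paragraph*{(T4).}
The formula defining $Z(P,a)$ is multilinear in $a$. So $\widetilde Z(\rho,s)=\widetilde{Z_s}(\rho)$, where
\[
Z_s(P):=\prod_tE_s(t,P),\qquad E_s(t,P):=(2s_t-1)Y(t,P)+(1-s_t)X(P).
\]
The point $s$ is known, so $t\mapsto s_t$ is a public table, and $E_s$ arises from $X$ and $Y$ by $\O(1)$ operations (T1) and (T2). We obtain $Z_s$ by repeating $\log_2L$ times the following: fix one bit of $t$ in both ways and multiply the results pointwise. All these tables have size at most $L$ times the volume. Verifier runs the $\O(\log L)\subseteq\O(\log|\varphi|)$ corresponding reductions.\qed

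\section{Proof of Lemma~\ref{lem:correct}}

\paragraph*{Part (a).}
We use induction on $\psi\in\Psi$, and abbreviate $O_{\psi,i,g}$ to $O_{i,g}$. Every BDD node of $f_\psi$ is some $F_P$ with $P\in\Gamma_\psi$. So by (G1) we may identify all functions below with their names.

\emph{Step 1.} For a leaf there is nothing to show. Otherwise, the tables of the operands are correct by induction. So $S_j$ indicates the tuples $(i,b,g,g)$ where $g$ lies in $\Cof_i$ of operand $j$ and does not depend on $x_i$ (for $i=0$, all of $\Cof_0$). The three terms of $G$ list the edges leaving vertices of level $i\ge1$ in which both components, only the first, or only the second depend on $x_i$. Hence $G$, $\tb{Root}$, $V$ and $\tb{Acc}$ describe the product, and after redirection they describe $\Gamma_\psi$.

\emph{Step 2.} Multiplication by $I+A_{t,i}$ adds to each vertex of level $i$ the weighted values of its successors. Multiplication by $I+A_{t,i}^\top$ adds the weighted value of each vertex of level $i$ to its successors. The first is done for ascending $i$, the second for descending $i$. By \eqref{eq:rec}, $\tb{Val}_t(P)=\widetilde F_P(\sigma_t)$ and $\tb{Reach}_t(P)=\widetilde R_P(\sigma_t)$ for all vertices $P$. Both vectors vanish elsewhere.

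\emph{Step 3.} For a vertex $P$ we have $Y(\cdot,P)=\nm{F_P}$. For all other indices $V(P)=0$ and $Y(\cdot,P)=0$, since $\chi(0)=0$. So $\tb{Name}(P,a)=1$ if $P$ is a vertex and $a=\nm{F_P}$, and $\tb{Name}(P,a)=0$ otherwise.

\emph{Step 4.} If $P$ has level $i\ge1$, then $F_{P_b}=F_P|_{x_i:=b}$, and this differs from $F_P$ exactly when $F_P$ has level $i$. So $H(t,i,b,\cdot,\cdot)$ vanishes outside the pairs $(g,g|_{x_i:=b})$ with $\lev(g)=i$. Fix such a $g$. Fixing the variables above level $i$ turns $f_\psi$ into $F_P$, where $P$ is the first vertex of level at most $i$ on the selected path. If $F_P=g$, then $P$ has level exactly $i$. Thus $O_{i,g}$ is the sum of the $R_P$ over the vertices of level $i$ with $F_P=g$, and
\begin{equation}\label{eq:H}
H(t,i,b,g,g|_{x_i:=b})=\widetilde O_{i,g}(\sigma_t).
\end{equation}
For an arbitrary $g$ we have $O_{n,g}=[g=f_\psi]$. Fixing one more variable gives
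\[
O_{i-1,g}=O_{i,g}-[\lev(g)=i]\,O_{i,g}+\sum_{\substack{g',b\,:\,\lev(g')=i\\ g'|_{x_i:=b}=g}}[x_i=b]\,O_{i,g'}.
\]
Since $O_{i,g'}$ does not depend on $x_i$, the same identity holds for the extensions, with $\eq(x_i,b)$ in place of $[x_i=b]$. Evaluate it at $\sigma_t$. By \eqref{eq:H} and $\omega(t,i,0)+\omega(t,i,1)=1$, it becomes $\widetilde O_{i-1,g}(\sigma_t)=\widetilde O_{i,g}(\sigma_t)+J(t,i,g)$. Therefore
\begin{equation}\label{eq:U}
U(t,i,g)=\widetilde O_{i,g}(\sigma_t),
\end{equation}
and $U$ vanishes at strings that name no $F_P$.

As $L<p$, an entry of $C_\psi$ is $1$ if the corresponding entry of $U$ is nonzero for some $t$, and is $0$ otherwise. The same holds for $D_\psi$ and $H$. If $g\notin\Cof_i(f_\psi)$, then $O_{i,g}=0$. If $g\in\Cof_i(f_\psi)$, then some $\widetilde O_{i,g}(\sigma_t)$ is nonzero by (G2). So \eqref{eq:H} and \eqref{eq:U} show that $C_\psi,D_\psi$ represent $f_\psi$.

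\paragraph*{Part (b).}
The value of $\tb{Out}$ follows from the argument for Step 2, applied to the point $(\frac12,\dots,\frac12)$.

For a node with operands $f$ and $g$ let $m:=W(|f|+|g|+n)$, and for a leaf let $m:=n$. The tables $C_j,D_j,S_j$ have size $\O(m)$. So do $G$, its three terms, and $V$, by the bound on the size of a product. The table $\omega$ and all tables of Steps 2 and 3 have size $\O(Lm)$. We compute $H$ by multiplying its factors from left to right. Every vertex has exactly one name, so each of these multiplications has $\O(Lm)$ nonzero terms, and so does the computation of $J$. Prover enumerates the nonzero terms of all these multiplications using dictionaries, at cost $\poly(L)$ per term. Chains are computed by applying one sparse matrix after the other.

By \eqref{eq:U}, for fixed $t$ and $i$ the sum $\sum_{j>i}J(t,j,\cdot)$ has at most $W+1$ nonzero entries. So it has total size $\O(Lm)$, and Prover computes it as a running sum for descending $i$. Pointwise powers do not increase sizes. Each node thus has volume and time $m\poly(L)$. The sum of $m$ over all nodes is $\O(W(T+n|\varphi|))=\O(WT)$.\qed

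\section{Proof of Proposition~\ref{prop:table}}

Fix any $\ell$ that passes the test in step 1. Then $2^\ell\ge p\ge|\varphi|^4$ and $\ell,L\in\O(|\varphi|)$. Call $\psi$ \emph{large} if $|f_\psi|>2^{3\ell}$. List the nodes so that each one comes after its operands. Let $\Psi$ be the initial segment ending with the first large node, or the whole list if no node is large. The set $\Psi$ does not depend on the seed.

Let $q:=(p-1)/(2p)\in[\frac13,\frac12]$. The bits of a name are independent, and each is $1$ with probability $q$. For distinct functions $f,g$ we have $\widetilde f(\sigma_t)\ne\widetilde g(\sigma_t)$ except with probability $n/p$. Conditioned on this event, $\alpha_t\widetilde f(\sigma_t)+\beta_t$ and $\alpha_t\widetilde g(\sigma_t)+\beta_t$ are independent and uniform. Hence, independently for each $t$,
\begin{align}
\Pr[\nm f_t=\nm g_t]&\le n/p+q^2+(1-q)^2\le2^{-1/2},\label{eq:agree}\\
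\Pr[\nm f_t=\nm g_t=1]&\le q^2+qn/p\le q^2(1+3n/p).\label{eq:both}
\end{align}

\paragraph*{The seed is good.}
No operand of a node in $\Psi$ is large, so each $\Gamma_\psi$ with $\psi\in\Psi$ has at most $2^{6\ell}+4$ vertices. Thus (G1) involves at most $2^{7\ell}$ functions, and (G2) at most $2^{7\ell}$ nonzero polynomials. By \eqref{eq:agree}, (G1) fails with probability at most $2^{14\ell-L/2}\le2^{-\ell}\le1/p$. By Schwartz--Zippel, (G2) fails with probability at most $2^{7\ell}(n/p)^L\le1/p$. So the seed is good for $\Psi$ except with probability $2/p$.

\paragraph*{Completeness.}
The honest $\ell$ passes the test because $|f_\psi|<2^{n+1}$, and no node is large. Some BDD node has a marked name with probability at most $2^{-\ell}\sum_\psi|f_\psi|\le1/p$. If there is no such node and the seed is good, then all claims of step 3 are true by Lemma~\ref{lem:correct}, and Verifier accepts.

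\paragraph*{Soundness.}
Suppose that \eqref{eq:count} is false. If no node is large and the seed is good, then the claim about $\tb{Out}$ is false by Lemma~\ref{lem:correct}(b).

Otherwise let $\psi$ be the first large node, and let $Z$ be the number of BDD nodes of $f_\psi$ that have a marked name. Its expectation is $\mu=|f_\psi|q^\ell\ge2^{3\ell}4^{-\ell}\ge p$. By \eqref{eq:both}, $\mathbb E[Z^2]\le\mu+\mu^2(1+3n/p)^\ell$. Since $n\ell\le p$, Chebyshev's inequality gives
\[
\Pr[Z=0]\le1/\mu+(1+3n/p)^\ell-1\in\O(n\ell/p).
\]
If $Z>0$ and the seed is good for $\Psi$, then by Lemma~\ref{lem:correct}(a) the restriction of $C_\psi$ to marked names is nonzero. The claim about it is then false except with probability $\O(L/p)$.

In both cases, step 3 records a false claim except with probability $\O(|\varphi|^2/p)$. The error bounds of Proposition~\ref{prop:ops} hold for arbitrary tables, whether or not they represent BDDs. Each node contributes $\O(\log|\varphi|)$ merges and operations (T1) and (T2), and $\O(1)$ operations (T3) and (T4). So step 4 has error $\O(|\varphi|L\log|\varphi|/p)\subseteq\O(|\varphi|^2\log|\varphi|/p)$. If no error occurs, Verifier rejects in step 4 or step 5.\qed

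\section{Proof of Theorem~\ref{thm:main}}

\paragraph*{Part (a).}
The honest Prover passes every check. If one of the claims entering step (a) or (b) of a round is false, then their random linear combination is false except with probability $1/p$. So, with error at most $(1+3n)/p$, Verifier rejects or one of the values sent at the end of that step is wrong. The children of a node have smaller height, so after $d$ rounds only claims about leaves and postponed equations are left. With Lemma~\ref{lem:postponed}, the total error is $\O(nd/p)$.

In one round, Verifier takes time $\O(n)$ plus constant time per claim and per node of that height. There are at most $2|\varphi|+1$ pending claims overall. With Lemma~\ref{lem:postponed}, the total is $\O(|\varphi|+nd)$.

Prover treats each summand separately and adds the messages. In step (a), Lemma~\ref{lem:prover} with $g=1$ gives cost $\O(n+|f_{\psi_e}|)$ for claim $e$. Apart from the initial claim, there is one claim per edge of $\varphi$, so these costs sum to $\O(T)$. In step (b), $g_\psi=\widetilde f_\psi$ for a unary node. For a binary node, $g_\psi$ is a combination of at most three terms covered by Lemma~\ref{lem:prover}. In both cases the cost is $\O(n)$ plus a constant times the time \Solver{} spends on $\psi$. The values sent at the end of each step are computed within the same bounds. The last round takes time $\O(n|\varphi|)\subseteq\O(T)$.

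\paragraph*{Part (b).}
The error bounds are Proposition~\ref{prop:table}. Verifier draws the seed and evaluates $\widetilde\omega$ once, in time $\O(nL)$, and computes the names of the two constants in time $\O(L\log p)$. By Proposition~\ref{prop:ops}, each node costs a further $\O(L\log|\varphi|)$. The total is $\O(|\varphi|L\log|\varphi|)$. For the honest Prover $L\in\O(\log T)$, since $\sum_\psi|f_\psi|\in\O(T)$ and $p\le T^{\O(1)}$.

Prover runs \Solver{} to find $K$, $\ell$ and $W$. For a good seed, Lemma~\ref{lem:correct}(b) and Proposition~\ref{prop:ops} bound the time for computing the tables and executing the reductions by $WT\poly(L)$. Each merge takes $\O(L)$ evaluations of a table, and is charged to the operation that produced the second claim. Prover gives up on exceeding this time bound. That can only happen for a seed that is not good, an event already counted in the completeness error.\qed

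\end{document}
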